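\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\epsilon{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\fbl}{\mathrm{FBL}}
\newcommand{\fbp}{\mathrm{FBL}^{(p)}}

\title[Norm attainment on free objects]{Norm attainment on free objects\\ and their biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46G25, 46B04, 46B42, 46B10}
\keywords{Lindenstrauss theorem; norm-attaining polynomial; Aron--Berner extension; free Banach lattice; local reflexivity.}

\begin{document}

\begin{abstract}
Two problems on norm attainment are solved. First, we prove the Lindenstrauss theorem for polynomials of any degree between arbitrary Banach spaces: those whose Aron--Berner extension attains its norm form a dense set. The same holds for uniformly continuous holomorphic maps on the unit ball. Second, we show that for $1\leq p<\infty$ a functional attains its norm on $E$ if and only if the lattice homomorphism it induces attains its norm on the free $p$-convex Banach lattice $\fbp[E]$. For $p=1$ this was conjectured by Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca.
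\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to settle two questions on norm attainment, one about polynomials and one about lattice homomorphisms. In both, a norm is attained on an enlargement of a Banach space $E$, and we need to find a norming point in a prescribed part of that enlargement.\\

Recall that Lindenstrauss \cite{Lin} proved that, for all Banach spaces $E$ and $F$, the operators $T:E\rightarrow F$ such that $T^{**}$ attains its norm are dense, although the norm-attaining operators themselves need not be. For a polynomial $P:E\rightarrow F$, the role of the second adjoint is played by the Aron--Berner extension $\overline P:E^{**}\rightarrow F^{**}$ \cite{AB}. Norm-attaining polynomials can fail to be dense even in the scalar case \cite{AAP,JP}. The \emph{polynomial Lindenstrauss problem} asks whether the $N$-homogeneous polynomials $P$ for which $\overline P$ attains its norm are always dense.\\

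For $N=2$, Aron, Garc\'ia and Maestre \cite{ArGM} answered this affirmatively for scalar polynomials, and Choi, Lee and Song \cite{CLS} for vector-valued ones. The multilinear analogue was proved by Acosta, Garc\'ia and Maestre \cite{AGM}. For polynomials of higher degree, the closest result is due to Carando, Lassalle and Mazzitelli \cite{CLM}. It requires that $E^*$ be separable and have the approximation property, and that $F$ be a dual space or have property $(\beta)$. Under these hypotheses, Carando and Mazzitelli \cite{CM} also treated non-homogeneous polynomials and holomorphic maps. To the best of our knowledge, the general problem has remained open even for scalar polynomials of degree three. Our main result (Theorem \ref{thm:poly} and Corollary \ref{cor:holo}) is that the answer is affirmative in every degree, with no hypothesis on $E$ or $F$.\\

The second question concerns the free Banach lattice $\fbl[E]$ introduced in \cite{ART}. Its real-valued lattice homomorphisms are the extensions $\widehat{x^*}$ of the functionals $x^*\in E^*$. Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{DMRR} conjectured that $\widehat{x^*}$ attains its norm only when $x^*$ does. They verified this under an additional condition on $E$, which holds for spaces such as $c_0$ and $\ell_1$; see \cite{BGHMT} for later work on norm-attaining homomorphisms. We prove the conjecture for every Banach space, and also for the free $p$-convex Banach lattices with $p<\infty$ (Theorem \ref{thm:fbl}).\\

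Our approach to the second question is related to work of Garc\'ia-S\'anchez and Tradacete \cite{GT}, who proved that the canonical map $\fbp[E^{**}]\rightarrow\fbp[E]^{**}$ is an isometry. Their key observation is that the estimates involved depend on finitely many functionals at a time. Local reflexivity can therefore exchange points of a bidual for points of the original space \cite[Proposition 3.1]{GT}. For both questions we use a similar exchange with an averaging step, which lets it preserve the value of a polynomial or of a weakly compact operator. The polynomial form of that step is due to Davie and Gamelin \cite{DG}.

Averaging needs convex sets, and the points where a polynomial almost attains its norm are in general far from forming one. The main new ingredient is a perturbation (Lemma \ref{lem:step}) which creates convex sets of such points. It is iterated in the manner of \cite{Lin}. For free Banach lattices, the exchange turns a Pietsch domination over $B_{E^{**}}$ into a domination by a weakly compact subset of $B_E$.\\

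The contents are as follows. Section \ref{sec:prelim} fixes the notation and proves the two forms of local reflexivity that we need. Section \ref{sec:poly} contains the polynomial Lindenstrauss theorem, and Section \ref{sec:fbl} the proof of the conjecture on $\fbl[E]$. In Section \ref{sec:targets} we show that the latter result persists for homomorphisms into two-dimensional lattices and fails in dimension three.

\section{Preliminaries and local reflexivity}\label{sec:prelim}

We write $B_E$ for the closed unit ball of $E$ and $J_E:E\rightarrow E^{**}$ for the canonical embedding, which is omitted when no confusion can arise. Scalars may be real or complex when we discuss polynomials. They are real when we discuss Banach lattices.\\

For $N\geq1$, let $\Pcal(^NE;F)$ denote the space of continuous $N$-homogeneous polynomials from $E$ to $F$, and $\Pcal_N(E;F)$ the space of continuous polynomials of degree at most $N$. Both are Banach spaces under $\|P\|=\sup_{x\in B_E}\|P(x)\|$.

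A bounded $d$-linear form $A$ on $E$ extends to $E^{**}$ by
\[
 \overline A(z_1,\ldots,z_d)=\lim_{\alpha_1}\cdots\lim_{\alpha_d}A(x_{\alpha_1},\ldots,x_{\alpha_d}),
\]
where $(x_{\alpha_i})$ is a bounded net in $E$ converging weak* to $z_i$. This extension has the norm of $A$. It is weak* continuous in its $r$-th variable whenever the first $r-1$ variables lie in $E$.

A scalar polynomial can be written as $q(x)=q(0)+\sum_{d=1}^NA_d(x,\ldots,x)$ with each $A_d$ symmetric. Its \emph{Aron--Berner extension} is
\[
 \overline q(z)=q(0)+\sum_{d=1}^N\overline{A_d}(z,\ldots,z),\qquad z\in E^{**}.
\]
For an $F$-valued polynomial $P$, we define $\overline P(z)\in F^{**}$ by $\overline P(z)(y^*)=\overline{y^*\circ P}(z)$.\\

The free object associated with $N$-homogeneous polynomials is the symmetric projective tensor power $G$ of $E$, whose dual is the space of scalar $N$-homogeneous polynomials. The formula $\Delta(z)(q)=\overline q(z)$ defines a map $\Delta:E^{**}\rightarrow G^{**}$, which is the counterpart of the canonical map studied in \cite{GT}. Applying \cite{Lin} to the linearization of a polynomial gives, after a perturbation, a norming point somewhere in $B_{G^{**}}$. The problem is to find one in $\Delta(B_{E^{**}})$. The next lemma, taken from \cite{DG}, describes how the points $\Delta(z)$ are approximated from $E$. We include a proof valid for both scalar fields.

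\begin{lem}\label{lem:DG}
Let $C\subset E$ be bounded and convex, and let $z\in E^{**}$ belong to the weak* closure of $C$. For every continuous scalar polynomial $q$ on $E$, the number $\overline q(z)$ belongs to the closure of $q(C)$.
\end{lem}

\begin{proof}
Write $q$ as above, and fix $\delta>0$ and $M\in\N$. We choose $x_1,\ldots,x_M\in C$ successively so that
\[
 \big|\overline{A_d}(x_{i_1},\ldots,x_{i_{r-1}},x_{i},z,\ldots,z)-\overline{A_d}(x_{i_1},\ldots,x_{i_{r-1}},z,z,\ldots,z)\big|<\delta
\]
whenever $1\leq r\leq d\leq N$ and $i_1<\cdots<i_{r-1}<i$. This is possible because the conditions on $x_i$ are finite in number and define a weak* neighbourhood of $z$.

Telescoping and using the symmetry of $A_d$, we get
\[
 \big|A_d(x_{i_1},\ldots,x_{i_d})-\overline{A_d}(z,\ldots,z)\big|\leq d\delta
\]
for all pairwise distinct indices $i_1,\ldots,i_d$. Put $x=\frac1M\sum_{i=1}^Mx_i\in C$. Then $A_d(x,\ldots,x)$ is the average of $A_d(x_{i_1},\ldots,x_{i_d})$ over all $d$-tuples, and the proportion of tuples with a repeated index is at most $d^2/M$. If $C\subset KB_E$, it follows that
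\[
 |q(x)-\overline q(z)|\leq\sum_{d=1}^N\Big(d\delta+\frac{2d^2K^d\|A_d\|}{M}\Big),
\]
which can be made arbitrarily small.
\end{proof}

Taking $C=B_E$ and using Goldstine's Theorem, we obtain $\|\overline P\|=\|P\|$ for every $F$-valued polynomial $P$. The second form of local reflexivity is also standard. Recall that if $R:X\rightarrow Y$ is weakly compact, then $R^*$ is weakly compact and $R^{**}$ takes its values in $Y$.

\begin{lem}\label{lem:wc}
Let $R:X\rightarrow Y$ be a weakly compact operator and $z\in X^{**}$. There is a bounded net $(x_\alpha)$ in $X$ such that $x_\alpha\rightarrow z$ weak* and $Rx_\alpha\rightarrow R^{**}z$ in norm.
\end{lem}

\begin{proof}
Let $U$ be a convex weak* open neighbourhood of $z$. By Goldstine's Theorem, $z$ lies in the weak* closure of the convex set $D=U\cap\|z\|B_X$. The map $R^{**}:X^{**}\rightarrow Y$ is weak*-to-weak continuous, so $R^{**}z$ lies in the weak closure of $R(D)$. By Mazur's Theorem, it lies in the norm closure. Thus, for each $\epsilon>0$ we can choose $x_{(U,\epsilon)}\in D$ with $\|Rx_{(U,\epsilon)}-R^{**}z\|<\epsilon$.
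\end{proof}

Finally, we recall from \cite{ART} and \cite[Theorem 6.1]{JLTTT} the description of $\fbp[E]$ for $1\leq p<\infty$. For a positively homogeneous function $f:E^*\rightarrow\R$, let $\|f\|$ be the least constant such that
\begin{equation}\label{eq:norm}
 \Big(\sum_{i=1}^m|f(x_i^*)|^p\Big)^{1/p}\leq\|f\|\sup_{x\in B_E}\Big(\sum_{i=1}^m|x_i^*(x)|^p\Big)^{1/p}
\end{equation}
for all finite families in $E^*$. The functions of finite norm form a Banach lattice under the pointwise order, and $\fbp[E]$ is the closed sublattice generated by the evaluations $\delta_x(x^*)=x^*(x)$, $x\in E$. For $p=1$ this is $\fbl[E]$.

Convergence in this norm implies uniform convergence on $B_{E^*}$. Hence every $f\in\fbp[E]$ is weak* continuous on bounded sets. The lattice homomorphisms $\fbp[E]\rightarrow\R$ are exactly the maps $\widehat{x^*}(f)=f(x^*)$ with $x^*\in E^*$, and $\|\widehat{x^*}\|=\|x^*\|$.

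\section{The Lindenstrauss theorem holds for polynomials}\label{sec:poly}

In this section $E$ and $F$ are arbitrary Banach spaces, $N\geq1$, and $\Pcal$ denotes either $\Pcal(^NE;F)$ or $\Pcal_N(E;F)$. We call the first the \emph{homogeneous case}.

The following lemma perturbs $P$ to a polynomial $Q$ in such a way that any convex set of almost norming points of $Q$ can be joined to one more point, while remaining almost norming for $P$.

\begin{lem}\label{lem:step}
Let $0\neq P\in\Pcal$ and $\epsilon,\gamma>0$. There exist $Q\in\Pcal$ with $\|Q-P\|\leq\epsilon$, a number $\eta>0$, a point $u\in B_E$ and a norm-one functional $y^*\in F^*$ with the following property. If $C\subset B_E$ is a non-empty convex set and $\|Q(x)\|\geq\|Q\|-\eta$ for all $x\in C$, then there is a scalar $\theta$ of modulus one such that
\[
 \big|y^*(P(x))-\theta^N\|P\|\big|\leq\gamma\qquad\text{for all }x\in\conv\big(C\cup\{\theta u\}\big).
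\]
\end{lem}

\begin{proof}
After scaling, we may assume that $\|P\|=1$. Let $L$ be a Lipschitz constant for $P$ on $B_E$. By Lagrange interpolation, there is a constant $\Lambda$, depending only on $N$, such that
\begin{equation}\label{eq:lagrange}
 \max_{0\leq t\leq1}|r(t)|\leq\Lambda\max_{0\leq j\leq N}|r(j/N)|
\end{equation}
for every scalar polynomial $r$ in one variable of degree at most $N$. For $\delta\in(0,1)$ put
\[
 \rho=\frac{(2+\epsilon)\delta}{\epsilon},\qquad\kappa=\sqrt{2(N+1)\rho},\qquad\tau=\kappa+\sqrt{8\kappa}.
\]
These numbers tend to zero with $\delta$. We fix $\delta$ so small that $\rho<1$, $\kappa<1$ and
\begin{equation}\label{eq:choice}
 (L+N)\tau+2\Lambda\kappa+\delta\leq\gamma,
\end{equation}
and we set $\eta=\delta$.\\

Choose $u\in B_E$ with $\|P(u)\|\geq1-\delta$, and a norm-one $y^*\in F^*$ with $y^*(P(u))=\|P(u)\|$. In the homogeneous case, take $\|u\|=1$ and let $\ell\in E^*$ satisfy $\|\ell\|=\ell(u)=1$. In the other case, let $\ell$ be the constant function $1$. Define
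\[
 A_tx=(1-t)x+t\,\ell(x)u,\qquad0\leq t\leq1.
\]
Each $A_t$ is affine, maps $B_E$ into itself and fixes $u$. It is linear in the homogeneous case. Put
\[
 q(x)=\frac1{N+1}\sum_{j=0}^Ny^*\big(P(A_{j/N}x)\big),\qquad Q(x)=P(x)+\epsilon\,q(x)\frac{P(u)}{\|P(u)\|}.
\]
Then $Q\in\Pcal$ and $\|Q-P\|\leq\epsilon$. Since $q(u)=\|P(u)\|$, we have $Q(u)=(1+\epsilon)P(u)$, and so $\|Q\|\geq(1+\epsilon)(1-\delta)$.\\

Let $C$ be as in the statement, and fix $x\in C$. From
\[
 1+\epsilon|q(x)|\geq\|Q(x)\|\geq(1+\epsilon)(1-\delta)-\delta
\]
we obtain $|q(x)|\geq1-\rho$. The numbers $a_j=y^*(P(A_{j/N}x))$ have modulus at most one, and their average is $q(x)$. With $\omega=q(x)/|q(x)|$, this gives
\[
 \sum_{j=0}^N|a_j-\omega|^2\leq\sum_{j=0}^N\big(2-2\operatorname{Re}(\overline\omega a_j)\big)=2(N+1)\big(1-|q(x)|\big)\leq\kappa^2.
\]
Thus $|a_N|\geq1-\kappa$, and $|a_j-a_N|\leq2\kappa$ for every $j$. In both cases $a_N=\ell(x)^N\|P(u)\|$, so
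\begin{equation}\label{eq:annulus}
 1-\kappa\leq|\ell(x)|\leq1.
\end{equation}
Moreover, $t\mapsto y^*(P(A_tx))-a_N$ is a polynomial of degree at most $N$. Hence \eqref{eq:lagrange} yields
\begin{equation}\label{eq:segment}
 \big|y^*(P(A_tx))-\ell(x)^N\|P(u)\|\big|\leq2\Lambda\kappa,\qquad0\leq t\leq1.
\end{equation}

We now use the convexity of $C$. Given $x,x'\in C$, apply \eqref{eq:annulus} to $x$, $x'$ and their midpoint. The parallelogram law gives
\[
 |\ell(x)-\ell(x')|^2\leq4-4(1-\kappa)^2\leq8\kappa.
\]
Fix $x_0\in C$ and let $\theta=\ell(x_0)/|\ell(x_0)|$. Then $|\ell(x)-\theta|\leq\tau$ for all $x\in C$, and therefore
\begin{equation}\label{eq:phase}
 \big|\ell(x)^N\|P(u)\|-\theta^N\big|\leq N\tau+\delta.
\end{equation}
Every point of $\conv(C\cup\{\theta u\})$ has the form $w=(1-t)x+t\theta u$ with $x\in C$ and $0\leq t\leq1$, and $\|w-A_tx\|\leq\tau$. Combining \eqref{eq:segment}, \eqref{eq:phase} and \eqref{eq:choice}, we conclude that
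\[
 |y^*(P(w))-\theta^N|\leq L\tau+2\Lambda\kappa+N\tau+\delta\leq\gamma.\qedhere
\]
\end{proof}

When the lemma is iterated, the polynomials are constructed in increasing order and the convex sets in decreasing order.

\begin{prop}\label{prop:flat}
Let $0\neq P\in\Pcal$ and $\epsilon>0$. There exist $Q\in\Pcal$ with $\|Q-P\|\leq\epsilon$, points $v_n\in B_E$, norm-one functionals $y_n^*\in F^*$ and scalars $c_n$ of modulus one such that the sets $C_n=\conv\{v_k:k\geq n\}$ satisfy
\begin{equation}\label{eq:flat}
 \lim_{n\rightarrow\infty}\ \sup_{x\in C_n}\big|y_n^*(Q(x))-c_n\|Q\|\big|=0.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\epsilon<\|P\|$. Let $P_1=P$ and $\eta_0=1$. Given $P_n$ and $\eta_{n-1}$, apply Lemma \ref{lem:step} to $P_n$ with the parameters $2^{-n}\epsilon$ and $\gamma_n=\min\{\eta_{n-1},1/n\}$. Denote the resulting objects by $P_{n+1}$, $\eta_n$, $u_n$ and $y_n^*$. No $P_n$ vanishes, because $\|P_n-P\|<\epsilon$. The sequence $(P_n)$ converges to some $Q\in\Pcal$ with $\|Q-P\|\leq\epsilon$.

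For $n\geq1$ and $|\theta|=1$, consider the sets
\begin{align*}
 S_n&=\big\{x\in B_E:\|P_n(x)\|\geq\|P_n\|-\eta_{n-1}\big\},\\
 D_n(\theta)&=\big\{x\in B_E:\big|y_n^*(P_n(x))-\theta^N\|P_n\|\big|\leq\gamma_n\big\}.
\end{align*}
Each $S_n$ is non-empty, and $D_n(\theta)\subset S_n$ since $\gamma_n\leq\eta_{n-1}$. By Lemma \ref{lem:step}, for every non-empty convex set $C\subset S_{n+1}$ there is a $\theta$ such that
\[
 \conv\big(C\cup\{\theta u_n\}\big)\subset D_n(\theta)\subset S_n.
\]

Fix $m$. Start with a singleton contained in $S_{m+1}$ and apply the last assertion for $n=m,m-1,\ldots,1$, each time to the convex set just obtained. This produces scalars $\theta_{m,1},\ldots,\theta_{m,m}$ of modulus one such that
\begin{equation}\label{eq:finite}
 \conv\{\theta_{m,k}u_k:n\leq k\leq m\}\subset D_n(\theta_{m,n}),\qquad1\leq n\leq m.
\end{equation}
By a diagonal argument, there is a subsequence of the indices $m$ along which $\theta_{m,k}\rightarrow\theta_k$ for every $k$. Put $v_k=\theta_ku_k$ and $c_n=\theta_n^N$.

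A point of $C_n$ is a convex combination of finitely many $v_k$. Passing to the limit in \eqref{eq:finite} with the same coefficients, we get $C_n\subset D_n(\theta_n)$. Consequently, the supremum in \eqref{eq:flat} is at most $\gamma_n+2\|Q-P_n\|$, which tends to zero.
\end{proof}

We can now pass to the bidual.

\begin{thm}\label{thm:poly}
Let $E$ and $F$ be real or complex Banach spaces and $N\geq1$. The polynomials whose Aron--Berner extension attains its norm on $B_{E^{**}}$ are dense in $\Pcal(^NE;F)$ and in $\Pcal_N(E;F)$.
\end{thm}

\begin{proof}
The extension of the zero polynomial attains its norm. Given $0\neq P\in\Pcal$ and $\epsilon>0$, take $Q$, $(v_n)$, $(y_n^*)$ and $(c_n)$ as in Proposition \ref{prop:flat}. Let $z\in B_{E^{**}}$ be a weak* cluster point of $(v_n)$. Then $z$ belongs to the weak* closure of every $C_n$. Lemma \ref{lem:DG}, applied to $C_n$ and $y_n^*\circ Q$, gives
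\[
 \big|\overline Q(z)(y_n^*)-c_n\|Q\|\big|\leq\sup_{x\in C_n}\big|y_n^*(Q(x))-c_n\|Q\|\big|.
\]
The right-hand side tends to zero, so $\|\overline Q(z)\|\geq\|Q\|=\|\overline Q\|$.
\end{proof}

For complex spaces, let $\mathcal A_u(B_E;F)$ denote the space of uniformly continuous maps $B_E\rightarrow F$ which are holomorphic in the open ball, with the supremum norm. Polynomials are dense in this space, as one sees by dilating and then truncating the Taylor series. The next corollary removes the hypotheses on $E$ and $F$ from the results of \cite{CM}.

\begin{cor}\label{cor:holo}
Let $E$ and $F$ be complex Banach spaces and $0<s\leq1$. The polynomials $Q$ for which $z\mapsto\|\overline Q(z)\|$ attains its supremum on $sB_{E^{**}}$ are dense in $\mathcal A_u(B_E;F)$.
\end{cor}

\begin{proof}
It is enough to approximate each $P\in\Pcal_N(E;F)$. The map $P\mapsto P(s\,\cdot)$ is an isomorphism of $\Pcal_N(E;F)$ onto itself, and it commutes with the Aron--Berner extension. Apply Theorem \ref{thm:poly} to $P(s\,\cdot)$ and undo the dilation.
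\end{proof}

\begin{rem}
The proof only adds polynomials of the form $x\mapsto y^*(P(A_tx))y$ with $y\in F$. Hence Theorem \ref{thm:poly} holds within every closed subspace of $\Pcal$ which is stable under this operation. Examples are the compact, the weakly compact and the weakly sequentially continuous polynomials. The argument does not cover symmetric multilinear maps with their multilinear norm, since it requires a contraction fixing the almost norming point.
\end{rem}

\section{Norm-attaining homomorphisms on $\fbp[E]$}\label{sec:fbl}

From now on, all spaces are real. By \cite[Proposition 3.1]{GT}, the norm of a function $h\in\fbp[E^{**}]$, which is defined on $E^{***}$, can be computed from its restriction to $E^*$. We begin with a pointwise counterpart of this fact.

\begin{prop}\label{prop:transfer}
Let $R:E^*\rightarrow Y$ be a weakly compact operator, and let $h:E^{***}\rightarrow\R$ be weak* continuous on bounded sets. If $|h(J_{E^*}x^*)|\leq\|Rx^*\|$ for all $x^*\in E^*$, then $|h(\xi)|\leq\|R^{**}\xi\|$ for all $\xi\in E^{***}$.
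\end{prop}

\begin{proof}
Apply Lemma \ref{lem:wc} with $X=E^*$ and $z=\xi$, and pass to the limit in the assumed inequality.
\end{proof}

The first step of the next proof is the usual Pietsch argument, which appears in this setting in \cite{ART}; see \cite{IO} for other questions on upper bounds in $\fbp[E]$. It produces a measure on $B_{E^{**}}$. The second step brings the domination back to $E$ with no loss in the constant.

\begin{prop}\label{prop:domination}
Let $1\leq p<\infty$ and $f\in\fbp[E]$ with $\|f\|\leq1$. There is a weakly compact, convex and symmetric set $W\subset B_E$ such that
\[
 |f(x^*)|\leq\max_{x\in W}x^*(x)\qquad\text{for all }x^*\in E^*.
\]
More precisely, there is a Radon probability measure $\mu$ on $(B_{E^{**}},w^*)$ for which we can take
\begin{equation}\label{eq:W}
 W=\big\{x\in E:J_Ex\in R^*(B_{L_p(\mu)^*})\big\},
\end{equation}
where $R:E^*\rightarrow L_p(\mu)$ is given by $Rx^*(x^{**})=x^{**}(x^*)$.
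\end{prop}

\begin{proof}
Let $K=(B_{E^{**}},w^*)$. Since $f$ is positively homogeneous, the functions
\[
 x^{**}\mapsto\sum_{i=1}^m\big(|x^{**}(x_i^*)|^p-|f(x_i^*)|^p\big),\qquad m\in\N,\quad x_1^*,\ldots,x_m^*\in E^*,
\]
form a convex cone in $C(K)$. By \eqref{eq:norm}, this cone is disjoint from the open convex cone of strictly negative functions. Separating the two, we obtain a Radon probability measure $\mu$ on $K$ which is non-negative on the first cone. In particular,
\begin{equation}\label{eq:pietsch}
 |f(x^*)|\leq\|Rx^*\|_{L_p(\mu)},\qquad x^*\in E^*.
\end{equation}
The operator $R$ is a contraction. It is weakly compact, because it factors through the reflexive space $L_{p+1}(\mu)$. Thus $R^*$ is a weakly compact contraction, and the set $W$ in \eqref{eq:W} is a weakly compact, convex and symmetric subset of $B_E$.\\

Consider $h=f\circ J_E^*$, which is the canonical image of $f$ in $\fbp[E^{**}]$. It is weak* continuous on bounded subsets of $E^{***}$, and
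\[
 h(J_{E^*}x^*+\xi)=f(x^*)\qquad\text{for }x^*\in E^*\text{ and }\xi\in E^\perp:=\ker J_E^*.
\]
By \eqref{eq:pietsch} and Proposition \ref{prop:transfer}, we have $|f(x^*)|\leq\|Rx^*+R^{**}\xi\|$ for every $\xi\in E^\perp$. In other words,
\[
 |f(x^*)|\leq\operatorname{dist}\big(Rx^*,R^{**}(E^\perp)\big).
\]
Fix $x^*$. By the Hahn--Banach Theorem, there is $g\in B_{L_p(\mu)^*}$ which vanishes on $R^{**}(E^\perp)$ and satisfies $\langle g,Rx^*\rangle\geq|f(x^*)|$. For every $\xi\in E^\perp$ we then have $\xi(R^*g)=\langle g,R^{**}\xi\rangle=0$. Since $J_E(E)$ is norm closed in $E^{**}$, this means that $R^*g=J_Ex$ for some $x\in E$. Hence $x\in W$ and $x^*(x)=\langle g,Rx^*\rangle\geq|f(x^*)|$.
\end{proof}

The case $p=1$ of the following result is the conjecture from \cite{DMRR}.

\begin{thm}\label{thm:fbl}
Let $E$ be a Banach space, $1\leq p<\infty$ and $x^*\in E^*$. The lattice homomorphism $\widehat{x^*}$ attains its norm on $\fbp[E]$ if and only if $x^*$ attains its norm on $E$.
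\end{thm}

\begin{proof}
If $x^*$ attains its norm at $x$, then $\widehat{x^*}$ attains its norm at $\delta_x$. Conversely, suppose that $\|f\|\leq1$ and $|f(x^*)|=\|x^*\|$. Proposition \ref{prop:domination} provides $x\in B_E$ with $x^*(x)\geq\|x^*\|$.
\end{proof}

James's Theorem \cite{James} states that $E$ is reflexive if and only if every element of $E^*$ attains its norm. Reflexivity of $E$ can therefore be read from the Banach lattice $\fbp[E]$.

\begin{cor}
Let $1\leq p<\infty$. A Banach space $E$ is reflexive if and only if every real-valued lattice homomorphism on $\fbp[E]$ attains its norm. In particular, if $1\leq q<\infty$ and $\fbp[E]$ is lattice isometric to $\fbl^{(q)}[F]$, then $E$ is reflexive if and only if $F$ is.
\end{cor}

\begin{rem}
The restriction $p<\infty$ is necessary. The lattice $\fbl^{(\infty)}[E]$ is an $AM$-space, and every real-valued lattice homomorphism on an $AM$-space attains its norm \cite{BGHMT}.
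\end{rem}

\section{Homomorphisms into finite-dimensional lattices}\label{sec:targets}

Every operator $T$ from $E$ to a Banach lattice $X$ induces a lattice homomorphism $\widehat T:\fbl[E]\rightarrow X$ with $\widehat T\delta_x=Tx$ and $\|\widehat T\|=\|T\|$ \cite{ART}. Clearly, $\widehat T$ attains its norm whenever $T$ does. We close by finding the largest dimension of $X$ in which the converse always holds.

\begin{prop}
Let $X$ be a two-dimensional Banach lattice and $T:E\rightarrow X$ an operator. If $\widehat T$ attains its norm, then so does $T$.
\end{prop}

\begin{proof}
Identify $X$ with $\R^2$ under the coordinatewise order, and write $T=(x_1^*,x_2^*)$. Then $\widehat Tf=(f(x_1^*),f(x_2^*))$. We may assume that $\|T\|=\|f\|=\|\widehat Tf\|=1$. Choose a positive norm-one functional $(a_1,a_2)\in X^*$ which norms $|\widehat Tf|$, and put $y_i^*=a_ix_i^*$. Then
\[
 |f(y_1^*)|+|f(y_2^*)|=1\quad\text{and}\quad|y_1^*(x)|+|y_2^*(x)|\leq\|Tx\|\quad\text{for all }x\in E.
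\]
By Proposition \ref{prop:domination}, there are $x_i\in E$ and $g_i\in B_{L_\infty(\mu)}$ such that $J_Ex_i=R^*g_i$ and $y_i^*(x_i)\geq|f(y_i^*)|$ for $i=1,2$. Let $x_\pm=(x_1\pm x_2)/2$. Since $\|R^*g\|\leq\int|g|\,d\mu$ for every $g\in L_\infty(\mu)$, we have
\[
 \|x_+\|+\|x_-\|\leq\int\max\{|g_1|,|g_2|\}\,d\mu\leq1.
\]
It follows that
\begin{align*}
 1\leq y_1^*(x_1)+y_2^*(x_2)&=(y_1^*+y_2^*)(x_+)+(y_1^*-y_2^*)(x_-)\\
 &\leq\|Tx_+\|+\|Tx_-\|\leq\|x_+\|+\|x_-\|\leq1.
\end{align*}
Thus $\|Tx_\pm\|=\|x_\pm\|$, and at least one of these two vectors is non-zero.
\end{proof}

\begin{prop}
There exist a Banach space $E$ and an operator $T:E\rightarrow\ell_1^3$ which does not attain its norm, although $\widehat T$ does.
\end{prop}

\begin{proof}
Let $Y$ be a Banach space with a norm-one functional $\varphi$ which does not attain its norm. Let $s_1,\ldots,s_4\in\R^3$ be the vectors
\[
 (1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).
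\]
Define
\[
 E=\Big\{(t,y)\in\ell_1^4\oplus_\infty Y:\sum_{j=1}^4t_j=\varphi(y)\Big\},\qquad T(t,y)=\frac13\sum_{j=1}^4t_js_j.
\]
For $y\in B_Y$, the vectors $z_j(y)=(\varphi(y)e_j,y)$ belong to $B_E$, and $\|Tz_j(y)\|=|\varphi(y)|$. Hence $\|T\|=1$.

Suppose that $\|T(t,y)\|=1$ for some $(t,y)\in B_E$. Then $\sum_j|t_j|=1$, and no coordinate of $\sum_jt_js_j$ involves cancellation. Since no two of the $s_j$ are equal or opposite, $t=\pm e_j$ for some $j$. This forces $|\varphi(y)|=1$, which is impossible. So $T$ does not attain its norm.

For $i=1,2,3$, let $x_i=\big(\frac14(s_j(i))_{j=1}^4,0\big)$. These vectors belong to $E$, because $\sum_js_j=0$. Put $f=\bigvee_{i=1}^3|\delta_{x_i}|\in\fbl[E]$. For $y\in B_Y$ we have $\varphi(y)x_i=\frac14\sum_js_j(i)z_j(y)$, and therefore
\[
 |\varphi(y)|\,f\leq\frac14\sum_{j=1}^4|\delta_{z_j(y)}|.
\]
Taking norms and then the supremum over $y$, we get $\|f\|\leq1$. Finally, $Tx_i=e_i/3$, so $\widehat Tf=\bigvee_{i=1}^3|Tx_i|=\frac13(1,1,1)$ has norm one.
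\end{proof}

\end{document}
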